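\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\ee{\mathrm{e}}
\newcommand\cG{\mathcal{G}}
\newcommand\GB{\overline{\Gamma}_B}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Martin boundaries of relatively hyperbolic groups]
{Martin boundaries of relatively hyperbolic groups up to the spectral radius: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be non-elementary and hyperbolic relative to virtually abelian subgroups, and consider a symmetric, finitely supported, irreducible random walk on $\Gamma$.
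Dussaule and Gekhtman identified its $r$-Martin boundary for every $r$ up to and including the spectral radius.
We give a short proof of their theorem.
The Floyd-Ancona inequality comes from one weighted $\ell^2$ estimate, with no iteration over scales.
It implies that a path is exponentially unlikely to travel far along a parabolic subgroup without touching it.
This reduces all parabolic points, spectrally degenerate or not, to an elementary ratio limit theorem on $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martin boundaries}
Let $\Gamma$ be a finitely generated group and let $\mu$ be a symmetric probability measure on $\Gamma$ with finite generating support.
For $r>0$, the \textit{Green function} and the \textit{Martin kernel} are
$$G_r(x,y)=\sum_{n\geq0}r^n\mu^{*n}(x^{-1}y),\qquad K_r(x,y)=\frac{G_r(x,y)}{G_r(e,y)}.$$
As in \cite{DG}, the radius of convergence $R$ of this series is called the \textit{spectral radius}.
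Our groups are non-amenable, so $G_R$ is finite by a theorem of Guivarc'h \cite{Guivarch}, see also \cite[Theorem~7.8]{Woess}.
For $0<r\leq R$, the \textit{$r$-Martin compactification} is the metrizable compactification of the discrete set $\Gamma$ in which a sequence $y_n\to\infty$ converges exactly when $K_r(\cdot,y_n)$ converges pointwise.
The points added to $\Gamma$ form the \textit{$r$-Martin boundary}.

Two examples underlie what follows.
On $\Z^d$, the $r$-Martin boundary is a sphere for $r<R$, by work of Ney and Spitzer \cite{NS}, and it is a point for $r=R$ when $d\geq3$.
On a non-elementary hyperbolic group, it is the Gromov boundary.
This is due to Ancona \cite{Ancona} for $r<R$.
For $r=R$, it is due to Gou\"ezel and Lalley \cite{GL} in the co-compact Fuchsian case and to Gou\"ezel \cite{Gouezel} in general.

\subsection{The relatively hyperbolic case}
Both behaviours occur in a group that is hyperbolic relative to virtually abelian subgroups.
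Free products were studied by Woess \cite{WoessFree} and Dussaule \cite{Dussaule}.
For $r=1$, Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} mapped the Martin boundary onto the Bowditch boundary, with one point over each conical point.
Dussaule, Gekhtman, Gerasimov and Potyagailo \cite{DGGP} then showed that the fibre over a parabolic point of rank $d$ is a $(d-1)$-sphere.

The \textit{$r$-geometric boundary} is the Bowditch boundary with every parabolic point blown up into such a sphere, except that for $r=R$ the spectrally degenerate ones are left as points, see Definition~\ref{defgeometric}.
Our purpose is to give a new proof of the following result of Dussaule and Gekhtman.

\begin{theorem}[{\cite[Theorem~1.2]{DG}}]\label{main}
Let $\Gamma$ be non-elementary and hyperbolic relative to a collection of virtually abelian subgroups.
Let $\mu$ be a symmetric probability measure with finite generating support and spectral radius $R$.
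For every $0<r\leq R$, the identity of $\Gamma$ extends to an equivariant homeomorphism between the $r$-geometric and the $r$-Martin compactifications.
Consequently, it also extends to a continuous equivariant map of the $r$-Martin compactification onto the $R$-Martin compactification.
\end{theorem}

The proof in \cite{DG} starts from a super-exponential bound for paths missing a ball, obtained with Gou\"ezel's random barriers.
An iteration over scales as in \cite{GGPY} turns this into Ancona inequalities.
A second such iteration gives large exponential moments for the first return kernels to thick neighbourhoods of a parabolic subgroup.
These kernels are matrix-valued.
They are analysed with the Green function asymptotics of \cite{Dussaule}, which rest on a local limit theorem, and in the degenerate case with a classification of harmonic functions.
Liu and Yang \cite{LY} have since reproved the Ancona inequalities at transition points for $r=1$, but we know of no other proof of Theorem~\ref{main}.

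\subsection{Two deviation inequalities}
We replace these steps with two inequalities.
The first involves the Floyd distance $\delta$ based at $e$, which is recalled in Section~\ref{SectionFloyd}.

\begin{theorem}\label{Ancona}
In the setting of Theorem~\ref{main}, for each $0<r\leq R$ there are $C,N>0$ such that for all $x,y\in\Gamma$,
$$\delta(x,y)^{2N+1}\,G_r(x,y)\leq C\,G_r(x,e)\,G_r(e,y).$$
\end{theorem}

This is a form of the weak Floyd-Ancona inequality of \cite{GGPY,DG}.
To prove it, we show that a suitably weighted Martin kernel $f$ satisfies $\|f\|_2\leq\frac12\|f\|_2+C$.
The theorem then follows from the Cauchy-Schwarz inequality.

The second inequality, Proposition~\ref{avoid}, concerns a subgroup $A\simeq\Z^d$ of finite index in a parabolic subgroup.
Among the paths from $x$ to $y$, the \textit{proportion} that avoid $A$ is exponentially small in the distance between the projections of $x$ and $y$ to $A$.
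Because this bound is relative to the Green function, any positive rate of decay gives all the exponential moments we need.
There is therefore no need to thicken $A$, and the induced walk is an ordinary walk on $\Z^d$.
The same bound carries the convergence of Martin kernels from $A$ to $\Gamma$.

Besides textbook facts, we rely on the finiteness of $G_R$, the basic dynamics of the Bowditch compactification, and Gerasimov's Floyd map.
All three are also used in \cite{DG}.
We assume no Ancona inequality, no local limit theorem and no earlier identification of a Martin boundary.
We do not reprove the strong Ancona inequalities or the stability theorems of \cite{DG}, which Theorem~\ref{main} does not require.

\subsection{Organization of the paper}
Section~\ref{Sectiongeometry} sets up the geometry and defines the geometric boundaries.
Section~\ref{Sectiondeviation} proves the two inequalities.
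Section~\ref{SectionMartin} treats conical points, then parabolic points, and concludes the proof of Theorem~\ref{main}.
Arguments adapted from earlier work are credited where they appear.

\section{Relatively hyperbolic groups and their boundaries}\label{Sectiongeometry}

Throughout, $\Gamma$ and $\mu$ are as in Theorem~\ref{main}.
We fix $r\in(0,R]$ and write $G=G_r$ and $K=K_r$.
The letter $C$ denotes constants that may change from line to line.
They may depend on $\Gamma$, $\mu$, $r$ and the boundary point under study.

\subsection{The Bowditch compactification and the Floyd distance}\label{SectionFloyd}
Let $\GB=\Gamma\cup\partial_B\Gamma$ be the Bowditch compactification.
It is compact and metrizable, $\partial_B\Gamma$ is infinite, and $\Gamma$ acts on $\GB$ by homeomorphisms with no global fixed point.
We use the following standard properties, see \cite{Bowditch,Gerasimov,Tukia}.
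\begin{itemize}
\item[(B1)] If $g_n\to\alpha\in\partial_B\Gamma$ and $g_n^{-1}\to\beta$, then $g_n\zeta\to\alpha$ uniformly for $\zeta$ in compact subsets of $\GB\setminus\{\beta\}$.
In particular, $g_n\to\alpha$ implies $g_nx\to\alpha$ for all $x\in\Gamma$.
\item[(B2)] Every $\xi\in\partial_B\Gamma$ is either conical or parabolic, and not both.
It is \textit{conical} if there are $g_n\in\Gamma$ such that $g_n$ and $g_n\xi$ converge to distinct points of $\partial_B\Gamma$.
If it is \textit{parabolic}, its stabilizer is infinite and finitely generated, accumulates only at $\xi$, and acts co-compactly on $\partial_B\Gamma\setminus\{\xi\}$.
\end{itemize}

Let $S$ be a finite symmetric generating set, with word length $|\cdot|$.
Given $\lambda\in(0,1)$, put $w(x)=\lambda^{|x|}$ and give each edge $\{x,y\}$ of the Cayley graph the length $\min(w(x),w(y))$.
The resulting path metric $\delta$ is the \textit{Floyd distance}.
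It is bounded and its completion is compact.
Gerasimov's Map Theorem \cite{Gerasimov} states that, for some $\lambda$, the identity of $\Gamma$ extends continuously from this completion to $\GB$.
By compactness, this gives the following.
\begin{itemize}
\item[(B3)] Two subsets of $\Gamma$ with disjoint closures in $\GB$ are at positive $\delta$-distance.
\end{itemize}
Increasing $\lambda$ increases $\delta$, so we may fix $\lambda\geq1/2$ such that (B3) holds.
Then
\begin{equation}\label{Lipschitz}
\delta(x,xs)\leq w(x)\quad(s\in S),\qquad |w(x)-w(y)|\leq\delta(x,y),
\end{equation}
where the second inequality is checked edge by edge.
We take $S=\supp\mu$ everywhere except in the proof of Lemma~\ref{projection}(3).

\subsection{Projections on parabolic subgroups}\label{Sectionprojection}
Let $\xi$ be a parabolic point with stabilizer $H$.
Fix a subgroup $A\simeq\Z^d$ of finite index in $H$, with Euclidean norm $\|\cdot\|$.
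We use additive notation when computing inside $A$.
The next two lemmas are well known, and we include their proofs.

\begin{lemma}
The cosets $Ax$, $x\in\Gamma$, have a set of representatives $D$ such that $e\in D$ and $\xi\notin\overline D$.
\end{lemma}

\begin{proof}
Choose a compact set $\mathcal K\subset\partial_B\Gamma\setminus\{\xi\}$ whose $A$-translates cover $\partial_B\Gamma\setminus\{\xi\}$.
Choose two boundary points $\alpha_1,\alpha_2$ with disjoint open neighbourhoods $V_1,V_2$.
Given $x$, pick $i$ with $x^{-1}\xi\notin V_i$.
Then $x\alpha_i\neq\xi$, so some $y\in Ax$ satisfies $y\alpha_i\in\mathcal K$, and still $y^{-1}\xi\notin V_i$.
Take $y$ as the representative of $Ax$.

Suppose that a sequence $y_n$ of representatives tends to $\xi$.
After extraction, $i$ is constant and both $y_n^{-1}$ and $y_n^{-1}\xi$ converge.
Since $y_n\alpha_i\not\to\xi$, (B1) forces $y_n^{-1}\to\alpha_i$.
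The limit of $y_n^{-1}\xi$ lies outside $V_i$, so $\xi$ is conical, which contradicts (B2).
Finally, replace the representative of $A$ with $e$.
\end{proof}

Define $\pi:\Gamma\to A$ by $x\in\pi(x)D$.
This map is $A$-equivariant and is the identity on $A$.

\begin{lemma}\label{projection}
The map $\pi$ has the following properties.
\begin{enumerate}
\item A sequence $x_n$ tends to $\xi$ if and only if $\|\pi(x_n)\|\to\infty$.
\item There is $J>0$ such that $\|\pi(xs)-\pi(x)\|\leq J$ for all $x\in\Gamma$ and $s\in S$.
\item Fix $g\in\Gamma$ and any word metric.
The points of $Hg$ closest to $x$ lie at uniformly bounded distance from $\pi(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|\pi(x_n)\|\to\infty$, then $\pi(x_n)$ and its inverse tend to $\xi$, so $x_n\to\xi$ by (B1) applied to $\overline D$.
Otherwise, a subsequence stays in one set $aD$, whose closure does not contain $\xi$.
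This proves (1).

For (2) and (3), we may assume $x\in D$ by equivariance.
If $x_n\in D$ and $\|\pi(x_ns)\|\to\infty$, then $x_ns\to\xi$, hence $x_n\to\xi$, which is impossible.
This proves (2).

Let $y\in Hg$ be closest to $x\in D$. We must bound $|y|$.
Since $Hg$ accumulates only at $\xi$, (B3) gives $\epsilon>0$ such that $\delta(x,y)\geq\epsilon$ unless $y$ belongs to a fixed finite set.
On a geodesic from $x$ to $y$, let $v$ be a vertex of least length $k$.
A vertex $j$ steps away from $v$ has length at least $\max(k,j-k)\geq(k+j)/3$.
Thus $\epsilon\leq2\sum_{j\geq0}\lambda^{(k+j)/3}$, which bounds $k$ (this is Karlsson's argument \cite{Karlsson}).
Now $|x|+|y|-2k\leq|x^{-1}y|\leq|x|+|g|$ bounds $|y|$.
\end{proof}

\subsection{Paths and Green functions}
A \textit{path} is a sequence $(\gamma_0,\dots,\gamma_n)$, $n\geq0$, with steps $\gamma_i^{-1}\gamma_{i+1}$ in $S$.
Its \textit{weight} is $\prod_i r\mu(\gamma_i^{-1}\gamma_{i+1})$, so that $G(x,y)=G(y,x)$ is the total weight of the paths from $x$ to $y$.
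We call $f$ \textit{harmonic} if $Pf=f$, where $Pf(x)=\sum_s r\mu(s)f(xs)$.

Prefixing a geodesic to a path gives the Harnack inequality
\begin{equation}\label{Harnack}
G(x,y)\leq L^{|x^{-1}x'|}G(x',y),\qquad L=\bigl(r\min_S\mu\bigr)^{-1}.
\end{equation}
The paths from $x$ to $z$ that visit $z$ only once have total weight $G(x,z)/G(e,e)$.
Stopping at the first visit to $z$ therefore gives, for every harmonic $f\geq0$,
\begin{equation}\label{supermult}
G(x,z)G(z,y)\leq G(e,e)G(x,y),\qquad G(x,z)f(z)\leq G(e,e)f(x).
\end{equation}

\subsection{Spectral degeneracy and the geometric boundaries}
For a subgroup $H'$ of $\Gamma$ and $h\in H'$, let $p_{H',r}(h)$ be the total weight of the paths of positive length from $e$ to $h$ with no interior vertex in $H'$.
This \textit{first return kernel} is symmetric, and cutting paths at their visits to $H'$ gives
\begin{equation}\label{return}
G(e,h)=\sum_{n\geq0}p_{H',r}^{*n}(h).
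\end{equation}
Following \cite{DG}, $\mu$ is \textit{spectrally degenerate along $H'$} if $\sum_nt^np_{H',R}^{*n}(e)$ has radius of convergence $1$.
Fix a set $\Omega_0$ of representatives of the conjugacy classes of stabilizers of parabolic points, and write the stabilizer of $\xi$ as $H=gH_0g^{-1}$ with $H_0\in\Omega_0$.
We call $\xi$ \textit{$r$-degenerate} if $r=R$ and $\mu$ is spectrally degenerate along $H_0$.

\begin{lemma}\label{mass}
The total mass of $p_{A,r}$ is at most $1$, with equality if and only if $\xi$ is $r$-degenerate.
\end{lemma}

\begin{proof}
Let $H'$ be $A$ or $H_0$, and let $\sigma$ be the mass of $p=p_{H',r}$.
Clearly $p^{*n}(e)\leq\sigma^n$.
If $p_0\leq p$ is symmetric and finitely supported, with mass $\sigma_0>0$, then
$$p^{*2n}(e)\geq\sum_hp_0^{*n}(h)^2\geq\frac{\sigma_0^{2n}}{\#\supp p_0^{*n}},$$
and the denominator grows polynomially.
So $\sum_nt^np^{*n}(e)$ has radius of convergence $1/\sigma$, and $\sigma\leq1$ by \eqref{return}.
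For $r<R$ we get $\sigma<1$, because $p_{H',r}\leq(r/R)p_{H',R}$.

By \eqref{return} again, $\sigma=1$ if and only if $\sum_{h\in H'}G(e,h)=\infty$.
By \eqref{Harnack}, multiplying $h$ on either side by a fixed element changes $G(e,h)$ by a bounded factor.
So this series diverges for $A$ if and only if it diverges for $H_0$.
\end{proof}

A sequence $a_n\in\Z^d$ \textit{has direction} $\theta\in\mathbb S^{d-1}$ if $\|a_n\|\to\infty$ and $a_n/\|a_n\|\to\theta$.
A sequence in $H_0$ \textit{converges in the visual boundary} of $H_0$ if it stays at bounded distance from a sequence in $g^{-1}Ag\simeq\Z^d$ that has a direction.

\begin{definition}[{\cite[Section~2.2]{DG}}, after \cite{Dahmani}]\label{defgeometric}
The $r$-geometric compactification is the metrizable compactification of $\Gamma$ in which a sequence $y_n\to\infty$ converges exactly in the following cases.
\begin{enumerate}
\item[(i)] It converges in $\GB$ to a conical point $\xi$.
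\item[(ii)] It converges in $\GB$ to an $r$-degenerate parabolic point $\xi$.
\item[(iii)] For some parabolic point $\xi$ that is not $r$-degenerate, with stabilizer $gH_0g^{-1}$, the closest point projections $y_n'$ of $y_n$ on $gH_0$ are such that $g^{-1}y_n'$ converges in the visual boundary of $H_0$.
\end{enumerate}
\end{definition}

Since $gH_0=Hg$, Lemma~\ref{projection} shows that the condition in (iii) holds exactly when $\pi(y_n)$ has a direction $\theta$, and that $y_n\to\xi$ in this case.
Interleaving sequences, we see that the boundary points are labelled by $\xi$ in cases (i) and (ii), and by $(\xi,\theta)$ in case (iii).

\section{Deviation inequalities}\label{Sectiondeviation}

\subsection{Sums of squares of the Green function}
Fix $m\geq1$ such that $\sum_xw(x)^m<\infty$.
Our first goal is the following proposition.

\begin{proposition}\label{HS}
The function $w^{1/2}G(\cdot,e)$ belongs to $\ell^2(\Gamma)$, and the kernel
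$$T(x,z)=w(x)^{1/4}\,\delta(x,z)^m\,G(x,z)\,w(z)^{1/2}$$
defines a bounded operator on $\ell^2(\Gamma)$.
\end{proposition}

If $(z_j)$ is a geodesic from $e$ to $z$, then $\delta(x,xz)\leq\sum_{j<|z|}w(xz_j)$ by \eqref{Lipschitz}.
Each function $x\mapsto w(xz_j)$ has the same $\ell^m$ norm as $w$.
Minkowski's inequality thus gives a bound familiar from $\ell^p$-cohomology:
\begin{equation}\label{cocycle}
\sum_{x\in\Gamma}\delta(x,xz)^m\leq C|z|^m.
\end{equation}
The next lemma is a weak form of \cite[Proposition~3.1]{DG}.
We prove it by Gou\"ezel's argument \cite[Lemma~2.5]{Gouezel}, with \eqref{cocycle} doing the counting.

\begin{lemma}\label{squares}
For all $k\geq0$, we have $\sum_{|z|\leq k}G_R(e,z)^2\leq C(k+1)^m$.
\end{lemma}

\begin{proof}
For any $\alpha,\beta\in\GB$ there is $a\in\Gamma$ with $a\beta\neq\alpha$.
There are then neighbourhoods $U$ of $\alpha$ and $V$ of $\beta$ such that $U$ and $aV$ have disjoint closures.
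Finitely many such sets $U\times V$ cover $\GB\times\GB$.
By (B3), we obtain integers $c,M\geq1$ with the following property: for all $x,y\in\Gamma$, there is $a$ with $|a|\leq c$ and $\delta(x^{-1},ay)\geq1/M$.

Associate with $(x,y)$ the element $z=xay$.
Since $\delta(x^{-1},x^{-1}z)\geq1/M$, \eqref{cocycle} shows that a given $z$ comes from at most $C|z|^m$ pairs.
By \eqref{Harnack} and \eqref{supermult}, we have $G_t(e,x)G_t(e,y)\leq CG_t(e,z)$, uniformly in $t\in[R/2,R)$.
Hence $V_t(k)=\sum_{|z|\leq k}G_t(e,z)^2$ satisfies
$$V_t(k)^2\leq C(2k+c)^m\,V_t(2k+c).$$
By symmetry, $\|\mu^{*n}\|_2^2=\mu^{*2n}(e)\leq CR^{-2n}$.
So $G_t(e,\cdot)\in\ell^2(\Gamma)$ for $t<R$, and $M_t=\sup_kV_t(k)/(k+c)^m$ is finite.
Dividing the last display by $(k+c)^{2m}$ gives $M_t^2\leq4^mCM_t$.
Thus $M_t\leq4^mC$, and we let $t$ increase to $R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{HS}]
The first assertion follows from Lemma~\ref{squares}, since $G\leq G_R$.
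For the second, write $z=xu$.
We have $w(x)w(xu)\leq w(u)$, and $\delta$ is bounded.
So \eqref{cocycle} and Lemma~\ref{squares} give
\begin{align*}
\sum_{x,z}T(x,z)^2&\leq C\sum_uw(u)^{1/2}G(e,u)^2\sum_x\delta(x,xu)^m\\
&\leq C\sum_u\lambda^{|u|/2}|u|^mG(e,u)^2<\infty.\qedhere
\end{align*}
\end{proof}

\subsection{The Floyd-Ancona inequality}
We now prove Theorem~\ref{Ancona}.
The operator $T$ takes the place of the chain of Hilbert-Schmidt operators between barriers in \cite{Gouezel,DG}.
It enters through the following lemma, which records that a path from $x$ to $y$ must spend some Floyd length away from both endpoints.

\begin{lemma}\label{crossing}
If $\delta(x,y)\geq8w(x)$, then for all $k,l>0$,
$$\Bigl(\frac{\delta(x,y)}8\Bigr)^{k+l+1}G(x,y)\leq\sum_{z\in\Gamma}\delta(x,z)^k\,G(x,z)\,w(z)\,G(z,y)\,\delta(z,y)^l.$$
\end{lemma}

\begin{proof}
Put $\rho=\delta(x,y)/8$ and let $\gamma$ be a path from $x$ to $y$.
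Let $j$ be the first time with $\delta(x,\gamma_j)>4\rho$, and let $i$ be the last time before $j$ with $\delta(x,\gamma_i)<\rho$.
By \eqref{Lipschitz}, $w(\gamma_i)\leq2\rho$, so $\delta(x,\gamma_{i+1})\leq3\rho$ and
$$\sum_{i<n<j}w(\gamma_n)\geq\delta(\gamma_{i+1},\gamma_j)\geq\rho.$$
For $i<n<j$, the point $\gamma_n$ is at $\delta$-distance at least $\rho$ from $x$ and from $y$.
Hence
$$\rho^{k+l+1}\leq\sum_n\delta(x,\gamma_n)^k\,w(\gamma_n)\,\delta(\gamma_n,y)^l.$$
Multiply by the weight of $\gamma$ and sum over $\gamma$.
The lemma follows, because the pairs $(\gamma,n)$ with $\gamma_n=z$ have total weight $G(x,z)G(z,y)$.
\end{proof}

Put $\tau=1/(4m+4)$, and fix $N$ so large that $\psi(x)=w(x)^{\tau N}L^{|x|}$ belongs to $\ell^2(\Gamma)$.
Define
$$f_y(x)=w(x)^{1/2}\,\delta(x,y)^N\,K(x,y).$$
The factor $\delta(x,y)^N$ acts like the high power of a cut-off function in interior estimates for elliptic equations.

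\begin{lemma}\label{absorb}
We have $\sup_y\|f_y\|_2<\infty$.
\end{lemma}

\begin{proof}
Each $f_y$ belongs to $\ell^2(\Gamma)$ by Proposition~\ref{HS}, since $G(x,y)\leq L^{|y|}G(x,e)$.
Choose $B\geq8$ so large that $\epsilon=8^{m+N+1}B^{-m-1}$ satisfies $\epsilon\|T\|\leq1/2$.

Suppose that $\delta(x,y)\geq Bw(x)^\tau$.
Then Lemma~\ref{crossing} applies, and with $k=m$ and $l=N$ it reads
$$\delta(x,y)^{m+1}f_y(x)\leq8^{m+N+1}\,w(x)^{1/4}\,Tf_y(x).$$
Since $\delta(x,y)^{m+1}\geq B^{m+1}w(x)^{1/4}$, we get $f_y(x)\leq\epsilon\,Tf_y(x)$.

If instead $\delta(x,y)<Bw(x)^\tau$, then $f_y(x)\leq B^N\psi(x)$, because $K(x,y)\leq L^{|x|}$.
Altogether $f_y\leq\epsilon\,Tf_y+B^N\psi$, so that
$$\|f_y\|_2\leq\tfrac12\|f_y\|_2+B^N\|\psi\|_2.$$
As $\|f_y\|_2$ is finite, it is at most $2B^N\|\psi\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ancona}]
If $\delta(x,y)\geq8w(x)$, then Lemma~\ref{crossing} with $k=l=N$ and the symmetry of $G$ give
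$$\Bigl(\frac{\delta(x,y)}8\Bigr)^{2N+1}\frac{G(x,y)}{G(x,e)G(e,y)}\leq\sum_zf_x(z)f_y(z)\leq\|f_x\|_2\|f_y\|_2,$$
which is bounded by Lemma~\ref{absorb}.
Otherwise, use $G(x,y)\leq L^{|x|}G(e,y)$ and $1\leq L^{|x|}G(x,e)$.
The left-hand side is then at most $w(x)^{2N+1}L^{2|x|}\leq\|\psi\|_2^2$.
\end{proof}

We only use the theorem through the following consequence of (B3).

\begin{corollary}\label{separated}
If $U,V\subset\Gamma$ have disjoint closures in $\GB$, there is $C$ such that $G(x,y)\leq CG(x,e)G(e,y)$ for all $x\in U$ and $y\in V$.
\end{corollary}

\subsection{Paths missing a parabolic subgroup}
Let $\xi$ be a parabolic point, with $A$, $D$ and $\pi$ as in Section~\ref{Sectionprojection}.
Let $F(x,y)$ be the total weight of the paths from $x$ to $y$ that have no vertex in $A$, except possibly the last one.
In particular, $F(a,y)=\mathbf 1_{\{a=y\}}$ for $a\in A$.

\begin{proposition}\label{avoid}
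There are $C,\kappa>0$ such that for all $x,y\in\Gamma$,
$$F(x,y)\leq C\,\ee^{-\kappa\|\pi(x)-\pi(y)\|}\,G(x,y).$$
\end{proposition}

\begin{proof}
We first show that a path has a definite chance of hitting $A$ before its projection has moved far.
Let $U_\ell=\{z:\|\pi(z)\|>\ell\}$.
By Lemma~\ref{projection}(1), there is $\ell_0>0$ such that $D$ and $U_{\ell_0}$ have disjoint closures.
Corollary~\ref{separated} gives $C_0\geq1$ with
\begin{equation}\label{DU}
G(x,y)\leq C_0\,G(x,e)G(e,y)\qquad(x\in D,\ y\in U_{\ell_0}).
\end{equation}
For $\ell\geq\ell_0$, let $W_\ell(x)$ be the weight of the paths from $x$ to $e$ that meet $U_\ell$.
Cutting at the last visit to $U_\ell$ writes $W_\ell$ as a non-negative combination of the functions $G(\cdot,y)$, $y\in U_\ell$.
So \eqref{DU} gives $W_\ell(x)\leq C_0G(x,e)W_\ell(e)$ for $x\in D$.
Since $G(e,e)$ is finite, $W_\ell(e)\to0$ as $\ell\to\infty$.
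Fix $\ell$ with $C_0W_\ell(e)\leq1/2$ and write $U=U_\ell$.

Let $x\in D$ and $y\in U$.
The paths from $x$ to $e$ that miss $U$ have weight at least $G(x,e)/2$.
Those that moreover visit $e$ only once have weight at least $G(x,e)/(2G(e,e))$.
Extend them by arbitrary paths from $e$ to $y$.
By \eqref{DU}, the paths from $x$ to $y$ that visit $e$ before $U$ have weight at least $c\,G(x,y)$, where $c=1/(2C_0G(e,e))$.
Cutting the other paths at their first visit to $U$, we obtain
\begin{equation}\label{onestep}
\sum_{z\in U}Q(x,z)G(z,y)\leq(1-c)\,G(x,y)\qquad(x\in D,\ y\in U).
\end{equation}
Here $Q(x,z)$ is the weight of the paths from $x$ to $z$ that miss $e$ and meet $U$ only at their last vertex.
By Lemma~\ref{projection}(2), it vanishes unless $\|\pi(z)\|\leq\ell+J$.

We now prove by induction on $k$ that
$$F(x,y)\leq(1-c)^kG(x,y)\quad\text{whenever}\quad\|\pi(x)-\pi(y)\|\geq k(\ell+J),$$
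which implies the proposition.
The case $k=0$ is trivial.
For $k\geq1$, translate by an element of $A$ so that $x\in D$. Then $y\in U$.
Cutting at the first visit to $U$, then using the induction hypothesis and \eqref{onestep}, we get
\begin{align*}
F(x,y)\leq\sum_{z\in U}Q(x,z)F(z,y)&\leq(1-c)^{k-1}\sum_{z\in U}Q(x,z)G(z,y)\\
&\leq(1-c)^kG(x,y).\qedhere
\end{align*}
\end{proof}

\section{Identification of the Martin boundary}\label{SectionMartin}

Say that a function $h$ \textit{lies over} $\xi\in\partial_B\Gamma$ if it is the pointwise limit of $K(\cdot,y_n)$ for some sequence $y_n\to\xi$.
By \eqref{Harnack}, every sequence of Martin kernels has a subsequence converging to a positive function.
A function $h$ lying over a boundary point satisfies $h(e)=1$, and it is harmonic because $\mu$ has finite support.

\subsection{Conical limit points}
The argument here is the classical passage from a boundary Harnack inequality to uniqueness, as in \cite{Ancona,GGPY}.

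\begin{proposition}\label{conical}
Exactly one function lies over a conical point $\xi$.
Hence $K(\cdot,y_n)$ converges whenever $y_n\to\xi$.
\end{proposition}

\begin{proof}
Choose $z_n\in\Gamma$ with $z_n^{-1}\to\beta$ and $z_n^{-1}\xi\to\alpha$, where $\alpha,\beta\in\partial_B\Gamma$ are distinct.
Let $U$ and $V$ be disjoint closed neighbourhoods of $\beta$ and $\alpha$, and let $h$ lie over $\xi$.
Fix $x$. For large $n$, we have $z_n^{-1}x\in U$, and $z_n^{-1}y\in V$ for all $y$ close enough to $\xi$.
Corollary~\ref{separated} gives $G(x,y)\leq CG(x,z_n)G(z_n,y)$ for these $y$, and so
$$h(x)\leq CG(x,z_n)h(z_n),$$
with $C$ independent of $x$ and $n$.
With \eqref{supermult}, this shows that every harmonic $f\geq0$ satisfies
$$\limsup_n\frac{f(z_n)}{h(z_n)}\leq CG(e,e)\,\inf_\Gamma\frac fh.$$
Applying this to $f-(\inf f/h)\,h$, for which the infimum vanishes, we find that
\begin{equation}\label{inflimit}
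\frac{f(z_n)}{h(z_n)}\longrightarrow\inf_\Gamma\frac fh.
\end{equation}
If $h'$ also lies over $\xi$, then \eqref{inflimit} applies to both $h'/h$ and $h/h'$, so the product of their infima is $1$.
Each infimum is at most $1$, as we see by evaluating at $e$.
So both equal $1$, and $h=h'$.
\end{proof}

\subsection{Parabolic limit points: the induced walk}
Let $\xi$ be a parabolic point.
Write $q=p_{A,r}$ and $\cG(a)=G(e,a)$ for $a\in A=\Z^d$.
By \eqref{return}, $\cG=\sum_nq^{*n}$.
In particular, the symmetric set $\supp q$ generates $\Z^d$.
For $u\in\R^d$ and $s\geq1$, put
$$\varphi(u)=\sum_aq(a)\ee^{u\cdot a}=\sum_aq(a)\cosh(u\cdot a),\qquad\Lambda_s=\{\varphi\leq s\}.$$
The function $\varphi$ is convex and lower semi-continuous, tends to infinity at infinity, and attains its minimum only at $0$.
By Lemma~\ref{mass}, $\varphi(0)\leq1$, with equality exactly when $\xi$ is $r$-degenerate.
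So the sets $\Lambda_s$ are compact and non-empty, and they decrease to $\Lambda_1$ as $s$ decreases to $1$.

Since $q(a)=\sum_{x\in S}r\mu(x)F(x,a)$, Proposition~\ref{avoid} gives $q(a)\leq C\ee^{-\kappa\|a\|}\cG(a)$.
For $u\in\Lambda_1$, the function $\cG(a)\ee^{u\cdot a}$ is the Green function of the sub-probability measure $q(a)\ee^{u\cdot a}$, so it is largest at $a=0$.
Therefore
\begin{equation}\label{moments}
q(a)\ee^{u\cdot a}\leq C\ee^{-\kappa\|a\|}\qquad(u\in\Lambda_1),
\end{equation}
and $\varphi$ is finite and smooth on an open set containing $\Lambda_s$ for all $s$ close to $1$.

For such $s$ and for $\theta\in\mathbb S^{d-1}$, let $u_s(\theta)$ be a point of $\Lambda_s$ at which $u\mapsto u\cdot\theta$ is maximal.
Then $\varphi(u_s(\theta))=s$.
If $s>\varphi(0)$, the gradient of $\varphi$ at $u_s(\theta)$ is non-zero by convexity, so it is a positive multiple of $\theta$.
Put $u(\theta)=u_1(\theta)$.
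The two kinds of parabolic points differ only in the following way:
\begin{equation}\label{dichotomy}
\theta\mapsto u(\theta)\text{ is zero if $\xi$ is $r$-degenerate, and is injective otherwise.}
\end{equation}

The next proposition is essentially the ratio limit theorem of Ney and Spitzer \cite{NS}.
Like Foley and McDonald \cite{FM} and Ignatiouk-Robert \cite{IR}, we compare a sub-exponential lower bound with an exponentially small error.
The error is controlled by exchangeability, a device known from proofs of the Chung-Erd\H{o}s ratio limit theorem \cite{CE}.

\begin{proposition}\label{ratio}
If $a_k$ has direction $\theta$, then for every $b\in\Z^d$,
$$\frac{\cG(a_k-b)}{\cG(a_k)}\longrightarrow\ee^{u(\theta)\cdot b}.$$
\end{proposition}

\begin{proof}
Write $u=u(\theta)$, and $\cG_v(a)=\cG(a)\ee^{v\cdot a}$ for $v\in\R^d$.
We first show that
\begin{equation}\label{subexp}
\liminf_k\frac{\log\cG_u(a_k)}{\|a_k\|}\geq0.
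\end{equation}
Take $s=1$ if $\varphi(0)<1$, and $s>1$ close to $1$ otherwise.
Let $v=u_s(\theta)$, and let $Z_n'$ be the random walk with step distribution $q(a)\ee^{v\cdot a}/s$.
Its mean step is $t\theta$ for some $t>0$.
By \eqref{Harnack}, $\cG_v(a)\geq\ee^{-C\|a\|}$.
Since $\cG\geq q^{*n}*\cG$ and $s\geq1$, Jensen's inequality gives
$$\cG_v(a_k)\geq\E\,\cG_v(a_k-Z_n')\geq\exp\bigl(-C\,\E\|a_k-Z_n'\|\bigr).$$
For $n=\lfloor\|a_k\|/t\rfloor$, the law of large numbers in $L^1$ gives $\E\|a_k-Z_n'\|=o(\|a_k\|)$.
So the left-hand side of \eqref{subexp} is at least $-\|u-v\|$.
If $\varphi(0)<1$, then $v=u$.
Otherwise $\Lambda_1=\{0\}$, and $v\to0=u$ as $s$ decreases to $1$.
This proves \eqref{subexp}.

Now let $Z_n=X_1+\dots+X_n$, where the $X_i$ are independent with law $q_u(a)=q(a)\ee^{u\cdot a}$.
The Green function of this walk is $\cG_u$.
Fix $b\in\supp q$, and let $Y_n$ be the proportion of indices $i\leq n$ with $X_i=b$.
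By exchangeability,
$$\E[Y_n;Z_n=a]=\Prob(X_n=b,\,Z_n=a)=q_u(b)\,\Prob(Z_{n-1}=a-b).$$
Summing over $n\geq1$ gives, for $a\neq0$,
$$q_u(b)\bigl(\cG_u(a-b)-\cG_u(a)\bigr)=\sum_{n\geq1}\E[Y_n-q_u(b);Z_n=a].$$
Let $\epsilon>0$.
By \eqref{moments}, there is $\eta>0$ with $\E\,\ee^{2\eta\|X_1\|}\leq\ee^{\epsilon^2}$.
The inequalities of Hoeffding and Markov give
$$\Prob(|Y_n-q_u(b)|>\epsilon)\leq2\ee^{-2\epsilon^2n},\qquad\Prob(Z_n=a)\leq\ee^{\epsilon^2n-2\eta\|a\|}.$$
The probability that both events occur is at most the geometric mean $\sqrt2\,\ee^{-\epsilon^2n/2-\eta\|a\|}$ of these bounds.
Summing over $n$, we get
$$q_u(b)\,|\cG_u(a-b)-\cG_u(a)|\leq\epsilon\,\cG_u(a)+C_\epsilon\,\ee^{-\eta\|a\|}.$$
Since $\epsilon$ is arbitrary, \eqref{subexp} shows that $\cG_u(a_k-b)/\cG_u(a_k)\to1$.
This holds for every sequence with direction $\theta$, and in particular for the translates of $a_k$.
It therefore extends to all sums $b$ of elements of $\supp q$, that is, to all of $\Z^d$.
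\end{proof}

\subsection{Parabolic limit points: the Martin kernels}
We now pass from $A$ to $\Gamma$.

\begin{proposition}\label{parabolic}
If $\pi(y_k)$ has direction $\theta$, then $K(\cdot,y_k)$ converges pointwise to
$$h_\theta(x)=\sum_{a\in A}F(x,a)\,\ee^{u(\theta)\cdot a}.$$
\end{proposition}

\begin{proof}
Cutting paths at their first visit to $A$ gives
\begin{equation}\label{firstvisit}
G(x,y)=\sum_{a\in A}F(x,a)G(a,y)+\mathbf 1_{\{y\notin A\}}F(x,y).
\end{equation}
By Proposition~\ref{avoid} and \eqref{supermult},
\begin{equation}\label{domination}
F(x,a)G(a,y)\leq C\ee^{-\kappa\|a-\pi(x)\|}G(x,y).
\end{equation}

First let $b\in A$.
By \eqref{firstvisit} for the pair $(y_k,b)$ and the symmetry of $G$,
$$K(b,y_k)=\sum_{a\in A}\omega_k(a)\frac{\cG(a-b)}{\cG(a)},\qquad\text{where }\ \omega_k(a)=\frac{F(y_k,a)G(a,e)}{G(y_k,e)}.$$
Taking $b=e$ shows that $\omega_k$ is a probability measure, and \eqref{domination} gives $\omega_k(\pi(y_k)+a')\leq C\ee^{-\kappa\|a'\|}$.
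The ratio $\cG(a-b)/\cG(a)$ is bounded in $a$ by \eqref{Harnack}.
For each fixed $a'$, its value at $a=\pi(y_k)+a'$ tends to $\ee^{u(\theta)\cdot b}$ by Proposition~\ref{ratio}.
Hence $K(b,y_k)\to\ee^{u(\theta)\cdot b}$.

Now fix any $x\in\Gamma$.
Apply \eqref{firstvisit} to $(x,y_k)$ and divide by $G(e,y_k)$.
Recall that $K(x,y_k)\leq L^{|x|}$.
The last term therefore tends to $0$ by Proposition~\ref{avoid}, and $F(x,a)K(a,y_k)\leq CL^{|x|}\ee^{-\kappa\|a-\pi(x)\|}$ by \eqref{domination}.
Dominated convergence finishes the proof.
\end{proof}

\subsection{End of the proof}
It remains to separate the points of the Bowditch boundary.

\begin{lemma}\label{distinct}
No function lies over two distinct points of $\partial_B\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $h$ lies over $\xi$ and over $\xi'\neq\xi$.
Write $\Gamma=U\cup U'$ with $\xi\notin\overline U$ and $\xi'\notin\overline{U'}$.
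Corollary~\ref{separated} gives $h\leq CG(\cdot,e)$ on $U$ and on $U'$.
Then
$$1=P^nh(e)\leq C\sum_{k\geq n}r^k\mu^{*k}(e)$$
for all $n$, which contradicts the finiteness of $G(e,e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $y_n$ converge to a point of the $r$-geometric boundary.
We claim that $K(\cdot,y_n)$ converges to a function depending only on that point.
In cases (i) and (iii) of Definition~\ref{defgeometric}, this is given by Propositions~\ref{conical} and~\ref{parabolic}.
In case (ii), $\|\pi(y_n)\|\to\infty$ by Lemma~\ref{projection}, so every subsequence of $\pi(y_n)$ has a further subsequence with some direction $\theta$.
By \eqref{dichotomy}, $h_\theta$ does not depend on $\theta$, and the claim follows again from Proposition~\ref{parabolic}.

Distinct boundary points give distinct functions.
If they correspond to different points of $\partial_B\Gamma$, this is Lemma~\ref{distinct}.
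Otherwise they are $(\xi,\theta)$ and $(\xi,\theta')$, where $\xi$ is not $r$-degenerate and $\theta\neq\theta'$.
Since $h_\theta(a)=\ee^{u(\theta)\cdot a}$ on $A$, \eqref{dichotomy} gives $h_\theta\neq h_{\theta'}$.

Both compactifications are metrizable and contain $\Gamma$ as a dense open set.
So the identity of $\Gamma$ extends to a continuous injection from the $r$-geometric compactification to the $r$-Martin compactification.
By compactness and density, this map is an equivariant homeomorphism.
Finally, by Definition~\ref{defgeometric}, a sequence of $\Gamma$ that converges in the $r$-geometric compactification also converges in the $R$-geometric one.
This gives the last assertion of the theorem.
\end{proof}

\begin{rem*}
Minimality of the boundary \cite[Theorem~1.4]{DG} also follows.
Let $h$ lie over $\xi$, and let $f$ be harmonic with $0\leq f\leq h$.
If $\xi$ is conical, \eqref{inflimit} applied to $f$ and to $h-f$ gives $\inf f/h=\sup f/h$.
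If $h=h_\theta$, stopping at $A$ gives $f\geq\sum_aF(\cdot,a)f(a)$, and likewise for $h-f$.
These two inequalities add up to an equality, so both are equalities.
Then $f(a)\ee^{-u(\theta)\cdot a}$ is a bounded harmonic function for the walk $Z_n$ on $\Z^d$.
It is constant by the Choquet-Deny theorem, so $f$ is a multiple of $h$.
\end{rem*}

\end{document}
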